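\documentclass{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\MM}{\mathbb{M}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\TT}{\mathbf{T}}
\newcommand{\ACFH}{\mathrm{ACFH}}
\newcommand{\acl}{\operatorname{acl}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\td}{\operatorname{td}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Dim}{\operatorname{Dim}}
\newcommand{\Stab}{\operatorname{Stab}}
\newcommand{\ol}[1]{\overline{#1}}

\newtheorem{theoremi}{Theorem}
\renewcommand{\thetheoremi}{\Alph{theoremi}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
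\newtheorem{example}[theorem]{Example}
\newtheorem*{claim}{Claim}

\title{Groups and Fields Interpretable with a Generic\\ Multiplicative Endomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We classify the groups interpretable in $\ACFH$, the model companion of the theory of fields with an endomorphism $\theta$ of the multiplicative group. Up to finite index and a finite normal subgroup, each of them has the form $\chi^{-1}(\Lambda)/Z$. Here $\chi$ is a homomorphism from an algebraic group to a torus, and $\Lambda$ and $Z$ are subgroups of tori commensurable with solution sets of $\ZZ[\theta]$-linear equations. It follows that every infinite interpretable simple group is algebraic and that every infinite interpretable field is definably isomorphic to the ambient field. In contrast with differential and difference fields, the quotient by $Z$ cannot be avoided. Although $\ACFH$ is not simple, we also show that every interpretable group has a definable type whose stabilizer has bounded index.
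\end{abstract}

\tableofcontents

\section{Introduction}

D'Elb\'ee \cite{dE25} proved that fields with an endomorphism $\theta$ of the multiplicative group have a model companion $\ACFH$, which is $\mathrm{NSOP}_1$ and not simple. Chini carried the construction over to endomorphisms of definable vector spaces \cite{Chi25a}, and determined the definable sets, the completions and the algebraic closure of the resulting theories \cite{Chi25b}. Reducts, NATP and the o-minimal case are treated in \cite{Chi26a,Chi26b,Chi26c}. Once the definable sets of a theory of fields are known, the next question is which groups and fields it interprets. We answer this for $\ACFH$, the example on which that series is modelled, in every characteristic.

For differentially closed fields of characteristic zero and for generic difference fields, every definable group embeds into an algebraic group, up to finite index and finite kernel \cite{Pil97,KP02}. The proofs rest on two facts. Groups in simple theories have generic types, and $\acl(AB)$ is field-theoretically algebraic over $\acl(A)\acl(B)$. Neither tool is available in $\ACFH$, where $\theta(a+b)$ is typically transcendental over $\acl(a)\acl(b)$. The embedding theorem is in fact false there (Example \ref{ex}). The following takes its place.

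\begin{theoremi}[Theorem \ref{thm_main}]
Let $G$ be a group interpretable in a model of $\ACFH$. There are a definable subgroup $G_1$ of finite index, a finite normal subgroup $F$ of $G_1$, and a definable isomorphism
$$G_1/F\;\cong\;\chi^{-1}(\Lambda)/Z,$$
where $\chi\colon\HH\to\Gm^r$ is a homomorphism of connected algebraic groups, $\Lambda$ is a definable subgroup of $\Gm^r$, and $Z\subseteq\chi^{-1}(\Lambda)$ is a definable subgroup of a central torus of $\HH$.
\end{theoremi}

\noindent The groups $\Lambda$ and $Z$ can be described as well. For $\lambda\in\ZZ[t]^r$ and $x\in\Gm^r$, put $x^\lambda:=\prod_i\lambda_i[\theta](x_i)$. Call a subgroup of $\Gm^r$ \emph{linear} if it is defined by finitely many equations $x^\lambda=1$. For a connected algebraic group $\HH$, let $N(\HH)$ be the identity component of the common kernel of its characters, so that $\HH/N(\HH)$ is a torus.

\begin{theoremi}[Theorem \ref{thm_sub}]
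Every Zariski dense definable subgroup of a connected algebraic group $\HH$ contains $N(\HH)$. Every definable subgroup of $\Gm^r$ is commensurable with a linear subgroup.
\end{theoremi}

\noindent So $\theta$ contributes to a group only through tori. In particular:

\begin{theoremi}[Theorems \ref{thm_simple} and \ref{thm_field}]
Let $(K,\theta)\models\ACFH$. Every infinite, non-abelian, definably simple interpretable group is definably isomorphic to a simple algebraic group over $K$. Every infinite interpretable field is definably isomorphic to $K$.
\end{theoremi}

\noindent The first step of the proof provides the missing generic types.

\begin{theoremi}[Theorem \ref{thm_generic}]
Let $G$ be interpretable in a monster model of $\ACFH$. The intersection $G^0$ of the definable subgroups of finite index has bounded index, and it is the stabilizer of a global definable type.
\end{theoremi}

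\noindent We obtain this type by maximizing a dimension among the types on which a predimension is non-negative. Types with negative predimension are plentiful in $\ACFH$, and the main point is that they cannot survive in long products. We then show that the values of $\theta$ needed to compute a generic product satisfy a cocycle relation. Adding free variables turns the cocycles into coboundaries, and a group configuration in the pure field results.

The closest earlier result is due to Blossier, Martin-Pizarro and Wagner \cite{BMW16}. They obtained descriptions of the same shape as Theorems A and B for the green field, which is $\omega$-stable. Intersecting algebraic closures to find a group configuration in a reduct is an idea from their paper \cite{BMW15}. The predimension calculus comes from \cite{Hru93,Zil05}. Our free closures are analogues of the free extensions in \cite{Kir13}, and free independence is modelled on an independence relation for generic functions from \cite{KR18}. We do not treat the real closed case of \cite{Chi25b} or additive endomorphisms, since we use both stationarity in the base theory and a rigidity property of tori.

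\section{Preliminary Results}

\subsection{The setting}

We work in a monster model $(\MM,\theta)$ of $\ACFH$, with $\theta(0)=0$. Definable means definable with parameters, and parameter sets are small. Algebraic groups are identified with their $\MM$-points. We write $\ol{A}$ for the algebraic closure of the field generated by $A$, and $\perp^0$ for algebraic independence. Juxtaposition denotes the union for fields and tuples, and the product for subgroups of $\MM^\times$. A \emph{closed set} is an algebraically closed subfield stable under $\theta$.

\begin{fact}[\cite{dE25}]\label{fact}
The following hold.
\begin{enumerate}[(i)]
\item $\acl(A)$ is the least closed set containing $A$.
\item Isomorphisms between closed sets are elementary. Every small algebraically closed field with a multiplicative endomorphism that extends a closed set $E$ embeds into $\MM$ over $E$.
\item If no type forks over its domain, then $\ACFH$ eliminates imaginaries.
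\end{enumerate}
\end{fact}

\begin{definition}
A \textbf{domain} is a divisible subgroup of $\MM^\times$ containing the group $\mu$ of roots of unity. Bases and dimensions of domains refer to the $\QQ$-vector space $\MM^\times/\mu$, and $\langle A\rangle$ is the domain generated by the non-zero elements of $A$. We put $[X]:=\ol{X\cup\theta X}$. If $X\subseteq Y$ are domains and $\dim(Y/X)$ is finite, we set
$$\delta(Y/X):=\td([Y]/[X])-\dim(Y/X).$$
We write $X\le Y$, and say that $X$ is \textbf{strong} in $Y$, if $\delta(Y'/X)\ge0$ for all domains $X\subseteq Y'\subseteq Y$ of finite dimension over $X$.
\end{definition}

\noindent For closed $E$ we abbreviate $\delta(Y/E^\times)$ to $\delta(Y/E)$. The function $\delta$ is additive in towers, and
\begin{equation}\label{submod}
\delta(YX/X)\le\delta(Y/Y\cap X).
\end{equation}
Hence $\le$ is transitive. A directed union of domains that are strong in $Y$ is strong in $Y$.

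A basis $y_1,\dots,y_n$ of $Y$ over $X$ is \emph{triangular} if $y_i\in[\langle X,y_1,\dots,y_{i-1}\rangle]$ for all $i$. We then call $Y$ a \emph{triangular extension} of $X$. In this case $\delta(Y/X)\le0$, and $YX'$ is a triangular extension of $X'$ for every domain $X'\supseteq X$. The group $\acl(X)^\times$ is the directed union of the triangular extensions of $X$. This gives:

\begin{observation}\label{obs}
Let $B$ be closed and $X\le B^\times$. Every triangular extension $Y$ of $X$ satisfies $\delta(Y/X)=0$ and $Y\le B^\times$. Every directed union of such extensions, in particular $\acl(X)^\times$, is strong in $B^\times$.
\end{observation}

\subsection{Free closures}

\begin{definition}
A \textbf{frame} is a pair $(X,k)$, where $X$ is a domain and $k\supseteq[X]$ is an algebraically closed subfield. Its \textbf{layers} are $X_0:=X$, $X_1:=k^\times$ and $X_{j+1}:=[X_j]^\times$ for $j\ge1$. The frame is \textbf{free} if, for every $j\ge1$, the map $\theta$ sends a basis of $X_j$ over $X_{j-1}$ to a family that is algebraically independent over $X_j$. A domain $X$ is \textbf{free} if $(X,[X])$ is.
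\end{definition}

\noindent The union of the layers is $\acl(k)^\times$. For the frame $(X,[X])$, the condition at $j$ says that $X_{j-1}\le X_j$. By transitivity and Observation \ref{obs}, a domain $X$ is therefore free if and only if $X\le\acl(X)^\times$.

\begin{lemma}\label{free}
The following hold.
\begin{enumerate}[(i)]
\item Let $E$ be closed and let $k\supseteq E$ be an abstract algebraically closed field. Let $X$ be a divisible group with $E^\times\subseteq X\subseteq k^\times$, and let $\theta_0\colon X\to k^\times$ be a homomorphism that agrees with $\theta$ on $E^\times$. Then $k$ embeds into $\MM$ over $E$ so that $\theta$ extends $\theta_0$ and $(X,k)$ is a free frame.
\item Let $(X,k)$ and $(X',k')$ be free frames. A field isomorphism $\sigma\colon k\to k'$ that maps $X$ onto $X'$ and commutes with $\theta$ on $X$ is elementary.
\item Let $(X',k')$ be a free frame and $(X,k)$ a frame with $k\subseteq k'$ and $k^\times\cap X'=X$. Then $(X,k)$ is free and $\acl(k)\perp^0_k k'$.
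\end{enumerate}
\end{lemma}
\begin{proof}
Write $k^\times=X\times C$, where $C$ is a $\QQ$-vector space.

(i) Let $C'$ be a copy of $C$, and let $k_2$ be the algebraic closure of the fraction field of the group algebra $k[C']$. Extend $\theta_0$ to $k^\times$ by the isomorphism $C\to C'$. Repeat this with $(k^\times,k_2)$, take the union after $\omega$ steps, and apply Fact \ref{fact}(ii).

(ii) By freeness, $\theta$ is injective on $C$, and the ring generated by $k$ and $\theta C$ is the group algebra of $\theta C$. The same holds for $k'$ and $\sigma C$. So $\sigma$ extends to the next layer with $\sigma(\theta c)=\theta(\sigma c)$ for $c\in C$. Iterate and apply Fact \ref{fact}(ii).

(iii) Suppose that $X_j\cap X'_{j-1}=X_{j-1}$, which is true for $j=1$. A basis of $X_j$ over $X_{j-1}$ stays independent over $X'_{j-1}$, so its image under $\theta$ is algebraically independent over $X'_j$. Hence $X_{j+1}\perp^0_{X_j}X'_j$, and so $X_{j+1}\cap X'_j=X_j$. Both assertions follow by induction.
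\end{proof}

\noindent If $X\supseteq E^\times$ is a domain, (i) gives an embedding $\sigma\colon[X]\to\MM$ over $E$ that commutes with $\theta$ on $X$ and makes $\sigma X$ free. We call $\sigma$ a \emph{free copy} of $X$ over $E$.

\begin{lemma}\label{hull}
Let $X$ be free and let $a$ be a finite tuple from $\acl(X)$. Among the domains $U$ with $\langle X,a\rangle\subseteq U\subseteq\acl(X)^\times$, of finite dimension over $X$ and with $\delta(U/X)=0$, there is a least one. It is triangular over $X$, and we call it the \textbf{hull} of $a$ over $X$.
\end{lemma}
\begin{proof}
Such domains exist by Observation \ref{obs}. If $U$ and $U'$ are two of them, then
$$0\le\delta(UU'/U')\le\delta(U/U\cap U')=-\delta(U\cap U'/X)\le0,$$
so $U\cap U'$ is another. Let $U$ be the least one; it is free. A maximal triangular extension $Y\subseteq U$ of $X$ satisfies $[Y]^\times\cap U=Y$. Lemma \ref{free}(iii) gives $\acl(Y)\perp^0_{[Y]}[U]$. Since $U\subseteq\acl(Y)$, we get $U\subseteq[Y]$, and so $U=Y$.
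\end{proof}

\subsection{Free independence}

\begin{definition}
For closed sets $A,B\supseteq E$, we write $A\perp_EB$ if $A\perp^0_EB$ and the domain $A^\times B^\times$ is free. For other sets and tuples, we first take the algebraic closure together with $E$. From now on, \textbf{independent} without qualification refers to $\perp$.
\end{definition}

\begin{lemma}\label{indep}
Let $E\subseteq B\subseteq B'$ be closed.
\begin{enumerate}[(i)]
\item Every type over $E$ has a unique extension to $B$ whose realizations are independent from $B$ over $E$.
\item For a domain $X\supseteq E^\times$, the following are equivalent: (a) $X$ is free and $\acl(X)\perp_EB$; (b) $[X]\perp^0_EB$ and $XB^\times$ is free.
\item For closed $A\supseteq E$, we have $A\perp_EB'$ if and only if $A\perp_EB$ and $\acl(AB)\perp_BB'$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) If $A\perp^0_EB$, then the field generated by $A$ and $B$ is the fraction field of $A\otimes_EB$, and $A^\times\cap B^\times=E^\times$. So the endomorphisms of $A^\times$ and $B^\times$ combine uniquely on $A^\times B^\times$. Apply Lemma \ref{free}(i) and (ii).

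(ii) Assume (b). Then $[X]^\times\cap XB^\times=X$. By Lemma \ref{free}(iii), $X$ is free and $\acl(X)\perp^0_EB$. The domain $\acl(X)^\times B^\times$ is a directed union of triangular extensions of $XB^\times$, so it is free. This proves (a). Conversely, assume (a). Lemma \ref{free}(i) gives a copy of $X$ over $E$ that satisfies (b), hence (a). By Lemma \ref{free}(ii) and part (i), this copy is conjugate to $X$ over $B$.

(iii) Apply (ii) to $X=A^\times B^\times$ and the closed sets $B\subseteq B'$.
\end{proof}

\noindent Since $\perp$ is also symmetric and invariant, the usual calculus of independent families applies. By (ii) and induction, if $A_1,\dots,A_m$ are closed and independent over $E$, then $A_1^\times\cdots A_m^\times$ is free.

By (i) and (iii), every type over a closed set $E$ has a global $E$-invariant extension, its \emph{free extension}. A type forks over $C$ only if it forks over $\acl(C)$. So no type forks over its domain, and Fact \ref{fact}(iii) yields:

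\begin{corollary}\label{EI}
Every interpretable set is in definable bijection with a definable set.
\end{corollary}

\subsection{Charts}

We use the description of definable sets in the following form; compare the algebraic patterns of \cite{Chi25b}.

\begin{lemma}\label{chart}
Let $D$ be definable over a closed set $E_0$. There is $k\in\mathbb{N}$ with the following property. For every closed $E\supseteq E_0$ and every $z\in D$, there is a triangular extension $X$ of $\langle E,z\rangle$ with $\dim(X/E^\times)\le k$ such that $\sigma z\in D$ for every free copy $\sigma$ of $X$ over $E$.
\end{lemma}
\begin{proof}
Let $z\in D$. By Fact \ref{fact}(ii), the quantifier-free diagram of $\acl(E_0z)$ implies that $z\in D$. By compactness there are a finite tuple $x$ of non-zero elements, beginning with the non-zero coordinates of $z$, and a quantifier-free ring formula $\psi$ over $E_0$, such that $\psi(z,x,\theta x)$ holds and implies $z\in D$. Enlarging $x$ and strengthening $\psi$, we may assume that $\psi$ also forces each $x_i$ to be algebraic over $E_0$, $z$, $x_{<i}$ and $\theta x_{<i}$. Finitely many of the formulas $\exists x\,\psi(z,x,\theta x)$ cover $D$. Let $k$ bound the lengths of their tuples $x$, and take $X=\langle E,x\rangle$.
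\end{proof}

\noindent We call $X$ a \emph{chart} for $z$ over $E$. Note that $\acl(\sigma X)=\acl(E\,\sigma z)$ for every free copy $\sigma$.

\section{Generic Types}

By Corollary \ref{EI}, we may restrict attention to definable groups. For a global type $p$ in a definable group, $\Stab(p)$ denotes its left stabilizer. The aim of this section is the following theorem, in which tameness is defined below.

\begin{theorem}\label{thm_generic}
Let $G$ be a definable group, and let $G^0$ be the intersection of its definable subgroups of finite index. Then $G^0$ has bounded index. There is a tame global type $p=p^{-1}$ that concentrates on $G^0$ and has $\Stab(p)=G^0$. This type is definable.
\end{theorem}

\subsection{Tame types}

\begin{definition}
A finite tuple $a$ is \textbf{tame} over a closed set $E$ if $E^\times\le\acl(Ea)^\times$. In this case, consider the domains $X\supseteq E^\times$ of finite dimension over $E^\times$ with $\acl(X)=\acl(Ea)$. Let $\rk(a/E)$ be the least value of $\delta(X/E)$, and call the domains that attain it \textbf{presentations} of $a$ over $E$. Let $\ell(a/E)$ be the least value of $\td([X]/E)$ for a presentation $X$. We put
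$$\Dim(a/E):=(\rk(a/E),\ell(a/E))\in\mathbb{N}^2,$$
and order $\mathbb{N}^2$ lexicographically.
\end{definition}

\noindent These notions depend only on $\acl(Ea)$. Among the domains considered, the presentations are exactly the free ones. Indeed, a presentation is free by minimality. If $X$ is free and $Y$ is another of these domains, choose a triangular extension $Y'$ of $Y$ containing $X$; then $\delta(X/E)\le\delta(Y'/E)\le\delta(Y/E)$.

\begin{lemma}\label{mono}
Let $E\subseteq E'$ be closed, and let $a$ be tame over $E$.
\begin{enumerate}[(i)]
\item If $a\perp_EE'$, then $a$ is tame over $E'$ and $\rk(a/E')=\rk(a/E)$.
\item If $a$ is tame over $E'$, then $\Dim(a/E')\le\Dim(a/E)$. Equality implies $a\perp_EE'$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $X$ be a presentation over $E$ with $\td([X]/E)=\ell(a/E)$, and put $X':=XE'^\times$.

(i) By Lemma \ref{indep}(ii), $X'$ is free, and $\delta(YE'^\times/E')=\delta(Y/E)$ for all domains $E^\times\subseteq Y\subseteq X$. So $E'^\times\le X'\le\acl(E'a)^\times$.

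(ii) By \eqref{submod} and tameness over $E$,
$$\rk(a/E')\le\delta(X'/E')\le\delta(X/X\cap E'^\times)\le\delta(X/E)=\rk(a/E).$$
If the ranks agree, then $X'$ is a presentation over $E'$, so it is free and $\ell(a/E')\le\td([X']/E')\le\ell(a/E)$. If these are equalities too, then $[X]\perp^0_EE'$, and Lemma \ref{indep}(ii) applies.
\end{proof}

\noindent A global type is \emph{tame and based on $E$} if it is the free extension of the type of a tame tuple over $E$. It is then based on every closed $E'\supseteq E$. We let $\Dim(p)$ be the least value of $\Dim(p|E)$, which is attained for all sufficiently large $E$. Definable bijections map tame global types to tame global types and preserve $\Dim$. By (i) and transitivity, an independent pair of tame tuples is tame, and so is every finite tuple in its algebraic closure.

\begin{lemma}\label{definable}
Every tame global type is definable.
\end{lemma}
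\begin{proof}
Let $p$ be based on $E$, let $\varphi$ be a formula over $E$, and suppose that $\varphi(\,\cdot\,;b)\in p$. By compactness, it suffices to find an $E$-definable set containing $b$ on which the same holds. Put $B:=\acl(Eb)$, let $a\models p|B$, and let $X$ be a presentation of $a$ over $E$ containing the non-zero coordinates of $a$. Then $XB^\times$ is free.

The formula $\varphi(a;b)$ follows from a finite part of the quantifier-free diagram of $\acl(Ba)$. The non-zero elements occurring in this part lie in a triangular extension $Y$ of $XB^\times$. Choose a basis $x$ of $X$ over $E^\times$ and a triangular basis $w$ of $Y$ over $XB^\times$. After passing to roots, those elements are Laurent monomials in $x,w$ with coefficients in $B$, and $a=\alpha(x)$ for a tuple $\alpha$ of monomials over $E$. We obtain a finite tuple $c\in B$ extending $b$, an $E$-constructible family $(W_{c'})$, and a formula $\rho\in\tp(c/E)$, such that $W_c$ is a non-empty open subset of the locus of $(x,\theta x,w,\theta w)$ over $B$ and
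\begin{equation}\label{impl}
\rho(c')\ \wedge\ (x',\theta x',w',\theta w')\in W_{c'}\quad\longrightarrow\quad\varphi(\alpha(x');b').
\end{equation}
Here $b'$ is the subtuple of $c'$ corresponding to $b$. Let $V$ be the locus of $(x,\theta x)$ over $E$. Then $W_c$ has the following properties:
\begin{enumerate}[(a)]
\item It is irreducible of dimension $\dim V+|w|$, and it dominates $V$.
\item At a generic point, each coordinate $w_i$ is algebraic over the coordinates that correspond to $x,\theta x,w_{<i},\theta w_{<i}$.
\item Its projection to the coordinates $(x,w)$ lies in no coset of a proper subtorus.
\end{enumerate}
These are constructible conditions on $c$. For (c), note that an irreducible subvariety of $\Gm^n$ lies in no such coset exactly when the product of $n$ copies of it is dense in $\Gm^n$. So we may assume that $\rho$ implies (a)--(c).

Let $c'\models\rho$ and $B':=\acl(Ec')$. Take a generic point $(x',y',w',z')$ of $W_{c'}$ in an abstract extension of $B'$. Choose an isomorphism $\sigma\colon[X]\to\ol{E(x',y')}$ over $E$ that sends $(x,\theta x)$ to $(x',y')$. By (c), there is a homomorphism on $\langle B',x',w'\rangle$ that agrees with $\theta$ on $B'^\times$, agrees with $\sigma\theta\sigma^{-1}$ on $\sigma X$, and sends $w'$ to $z'$. Embed this structure freely over $B'$ by Lemma \ref{free}(i). By (a) and (b), each $w'_i$ adds a one-dimensional extension with $\delta=0$, so $(\sigma X)B'^\times$ is free. Lemmas \ref{indep}(ii) and \ref{free}(ii) give $\sigma a\models p|B'$. By \eqref{impl}, $\varphi(\,\cdot\,;b')\in p$.
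\end{proof}

\noindent As usual for definable types, it follows that the stabilizer of a tame global type is an intersection of a small family of definable subgroups.

\subsection{Types of maximal dimension}

Fix a definable group $G$. All closed sets in this subsection and the next contain the parameters of $G$.

\begin{lemma}\label{max}
There is a tame global type in $G$ with maximal $\Dim$.
\end{lemma}
\begin{proof}
Realized types are tame. Let $k$ be given by Lemma \ref{chart} for $G$. If $g\in G$ is tame over $E$ and $X$ is a chart for $g$, then $\rk(g/E)\le\delta(X/E)\le k$. So there is a maximal rank $r$.

Suppose that $\rk(g/E)=r$, and let $\sigma$ be a free copy of $X$ over $E$. Then $\sigma g\in G$ is tame over $E$ with presentation $\sigma X$, whence $\delta(X/E)=\rk(\sigma g/E)\le r$. Thus $X$ is a presentation of $g$, and $\ell(g/E)\le2k$.
\end{proof}

\noindent Fix such a type $p$, and put $S:=\Stab(p)$.

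\begin{lemma}\label{coset}
Let $q$ be a tame global type in $G$, and let $p$ and $q$ be based on $E$. Then all realizations of $q|E$ lie in one left coset of $S$.
\end{lemma}
\begin{proof}
Let $q*p$ be the free extension of $\tp(ga/E)$, for independent $g\models q|E$ and $a\models p|E$. It is tame. Choose a closed $E'\supseteq E$ over which $\Dim(q*p)$ is attained. Let $g\models q|E'$, $B:=\acl(E'g)$ and $a\models p|B$. By Lemma \ref{mono},
$$\Dim(q*p)=\Dim(ga/E')\ge\Dim(ga/B)=\Dim(a/B)\ge\Dim(p).$$
Maximality forces equality, so $ga\perp_{E'}B$. Hence $gp$ and $q*p$ agree over $B$. Both are based on $B$, so $gp=q*p$.

Thus all realizations of $q|E'$ lie in one coset. Since $S$ is $E$-invariant, stationarity shows that any two realizations of $q|E$ that are independent over $E$ lie in one coset. Any two realizations of $q|E$ are independent from a common third.
\end{proof}

\noindent Apply the lemma to $q=p^{-1}$. It says that $a'a^{-1}\in S$ for all $a,a'\models p|E$. A right translate of $p$ has the same dimension and the same left stabilizer. After replacing $p$ by such a translate and enlarging $E$, we may therefore assume that \emph{$p|E$ concentrates on $S$}.

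\begin{lemma}\label{normal}
The subgroup $S$ is normal, and $p=p^{-1}$.
\end{lemma}
\begin{proof}
Let $s\in S$, $g\in G$ and $a\models p|\acl(Egs)$. Then $a':=sa$ realizes the same type. Lemma \ref{coset} for the tame type $gp^{-1}g^{-1}$ gives $gsg^{-1}=ga'a^{-1}g^{-1}\in S$.

If $a,b$ are independent realizations of $p|E$, then $a,b\in S$, so both $a^{-1}b$ and its inverse $b^{-1}a$ realize $p|E$.
\end{proof}

\subsection{Proof of Theorem \ref{thm_generic}}

Every definable normal subgroup of finite index contains $S$, because $p$ lies in one of its cosets. So $S\subseteq G^0$. By Lemmas \ref{definable} and \ref{normal}, $S$ is an intersection of a small family of definable normal subgroups. It remains to show that each such subgroup $N$ has finite index.

Enlarge $E$ so that $N$ is defined over it and, by Corollary \ref{EI}, there is an $E$-definable map $f\colon G\to\MM^s$ whose fibres are the cosets of $N$. Let $k$ be given by Lemma \ref{chart} for the graph of $f$, and put $m:=2k+1$. Suppose that $N$ has infinite index, and choose $g\in G$ with $f(g)\notin E^s$. Let $g_1,\dots,g_m$ be independent realizations of $\tp(g/E)$, and put
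$$A_i:=\acl(Eg_i),\qquad P:=A_1^\times\cdots A_m^\times,\qquad h:=g_1\cdots g_m.$$
Let $X$ be a chart for $(h,f(h))$ over $E$. Among the domains between $E^\times$ and $X$ that minimize $\delta(\,\cdot\,/E)$, let $Y$ be one of least dimension. Then $Y\le X$. Since $P$ is free and $Y\subseteq\acl(P)$, we have $\delta(Y/Y\cap P)\ge\delta(YP/P)\ge0$. So $Y\cap P$ is a minimizer too, and $Y\subseteq P$.

\begin{claim}
The tuple $f(h)$ lies in $\acl(Y)$.
\end{claim}
\begin{proof}
Let $\sigma$ be a free copy of $X$ over $E$, and put $E':=\acl(\sigma Y)$. We have $\sigma Y\le\sigma X\le\acl(\sigma X)^\times$. By Observation \ref{obs}, the element $\sigma h\in G$ is tame over $E'$. By Lemma \ref{coset}, $f$ is constant on its type over $E'$. So $\sigma(f(h))=f(\sigma h)$ lies in $E'$.

Let $Y'$ be a maximal triangular extension of $Y$ inside $X$. Then $[Y']^\times\cap X=Y'$, and Lemma \ref{free}(iii) gives $E'\cap[\sigma X]=[\sigma Y']$. Hence $f(h)$ lies in $[Y']\subseteq\acl(Y)$.
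\end{proof}

\begin{claim}
There is $j$ with $Y\subseteq\prod_{i\ne j}A_i^\times$.
\end{claim}
\begin{proof}
Let $u$ be a basis of $Y$ over $E^\times$, of length $n\le k$. Write $u=u_1\cdots u_m$ coordinatewise, with $u_i\in(A_i^\times)^n$. Let $V_i\subseteq\Gm^{2n}$ be the locus of $(u_i,\theta u_i)$ over $E$. The locus $V$ of $(u,\theta u)$ is the closure of $V_1\cdots V_m$.

As $m>2n$, there is $j$ such that the closures of $V_1\cdots V_{j-1}$ and $V_1\cdots V_j$ have the same dimension. The former, and hence $V$, is then stable under the subtorus $\TT$ generated by $V_jV_j^{-1}$. Put
$$L:=\{\lambda\in\ZZ^n:u_j^\lambda\in E\},\qquad Y^-:=\langle E,\ u^\lambda:\lambda\in L\rangle.$$
For $\lambda\in L$, the characters $(\lambda,0)$ and $(0,\lambda)$ are trivial on $\TT$. Therefore
$$\td([Y]/[Y^-])\ge\dim\TT\ge n-\operatorname{rank}L=\dim(Y/Y^-).$$
So $\delta(Y^-/E)\le\delta(Y/E)$, and $Y^-=Y$ by the choice of $Y$. Thus $L=\ZZ^n$, and $u_j$ lies in $E$.
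\end{proof}

\noindent By the two claims, the coset $hN$ is definable over $B:=\acl(E,g_i:i\neq j)$. Since $N$ is normal, so is $g_jN$. Then $f(g_j)$ lies in $B\cap A_j=E$, contrary to the choice of $g$. This proves Theorem \ref{thm_generic}.\qed

\medskip
We call $p$ a \emph{generic type} of $G^0$. As $p=p^{-1}$, it is also invariant under right translation by $G^0$. If $a,b$ are independent realizations of $p|E$, then $ab$ realizes $p|E$, and $a,b,ab$ are pairwise independent. Conversely, such triples give rise to stabilizers, by the argument of \cite{Zie06}:

\begin{lemma}\label{stab}
Let $x,y$ and $z=xy$ be elements of an $E$-definable group that are pairwise independent over the closed set $E$. Let $q_x,q_y,q_z$ be the free extensions of their types. Then $\Stab(q_x)=\Stab(q_z)$, and this group contains $x''x'^{-1}$ for all $x',x''\models q_x|E$.
\end{lemma}
\begin{proof}
Stationarity and transitivity give $x'q_y=q_z$ for all $x'\models q_x|E$, and $q_xy=q_z$. The first equation shows that $x''x'^{-1}\in\Stab(q_z)$. The second shows that the stabilizers agree.
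\end{proof}

\noindent The same proof works for $\perp^0$ in the pure field. There it shows that the locus of $z$ is a coset of a connected algebraic subgroup defined over $E$.

\section{Definable Subgroups of Algebraic Groups}

\begin{theorem}\label{thm_sub}
The following hold.
\begin{enumerate}[(i)]
\item If $\Gamma$ is a Zariski dense definable subgroup of a connected algebraic group $\HH$, then $N(\HH)\subseteq\Gamma$.
\item Every definable subgroup of $\Gm^r$ is commensurable with a linear subgroup.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) Let $\chi\colon\HH\to\TT:=\Gm^r$ be the quotient by $N(\HH)$. Let $p$ be a generic type of $\Gamma^0$, and let $M$ be a small model on which $p$ is based and over which everything is defined. Take independent $a,b\models p|M$, and put $d:=ab$, $A:=\acl(Ma)$ and $B:=\acl(Mb)$.

For $j\ge0$ and $g\in\Gamma$, put $g^{(j)}:=(g,\chi g,\theta\chi g,\dots,\theta^j\chi g)$. Let $\HH_j\le\HH\times\TT^{j+1}$ be the Zariski closure of $\{g^{(j)}:g\in\Gamma^0\}$. A definable subgroup of $\Gamma$ has finite index if and only if it contains $\Gamma^0$. Hence $\HH_j$ is connected and projects onto $\HH$. The locus of $d^{(j)}$ over $M$ is stable under translation by the image of $\Gamma^0$, so it equals $\HH_j$. Put
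$$X:=\langle M,\ \theta^j\chi d:j\ge0\rangle,\qquad k:=\ol{M(d,X)}.$$
Then $(X,k)$ is a frame with $X\subseteq A^\times B^\times$ and $k\subseteq\ol{AB}$.

\begin{claim}
The frame $(X,k)$ is free.
\end{claim}
\begin{proof}
By Lemma \ref{free}(iii), it suffices to show that $k^\times\cap A^\times B^\times=X$. Let $y=vw\in\ol{M(d^{(j)})}$ with $v\in A^\times$ and $w\in B^\times$. Then $v\in A\cap\ol{B(a^{(j)})}=\ol{M(a^{(j)})}$, and likewise $w\in\ol{M(b^{(j)})}$. The points $(a^{(j)},v)$, $(b^{(j)},w)$ and $(d^{(j)},y)$ of $\HH_j\times\Gm$ are pairwise algebraically independent over $M$. By the remark after Lemma \ref{stab}, the locus of the third is a coset of a subgroup that covers $\HH_j$ with finite kernel. So some power of $y$ lies in $M^\times\psi(d^{(j)})$, for a character $\psi$ of $\HH_j$.

The kernel of $\HH_j\to\HH$ is a subgroup of $\TT^{j+1}$. Hence a power of $\psi$ is the product of a character of $\TT^{j+1}$ and a character of $\HH$. The latter factors through $\chi$, and so $y\in X$.
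\end{proof}

\noindent The quotient of $\HH$ by $\{g:(g,1)\in\HH_j\}$ is an image of a subtorus of $\TT^{j+1}$. Therefore $N(\HH)\times1\subseteq\HH_j$ for all $j$. Since $N(\HH)$ is connected, the locus of $d$ over $\ol{M(X)}$ is stable under $N(\HH)$. So for each $M$-point $n$ of $N(\HH)$, there is an automorphism of $k$ over $\ol{M(X)}$ that sends $d$ to $nd$. It is elementary by the claim and Lemma \ref{free}(ii). Thus $nd\in\Gamma$, and $n\in\Gamma$. As $M$ is a model, $N(\HH)\subseteq\Gamma$.

(ii) Let $\Gamma\le\Gm^r$ be definable. Put $I:=\{\lambda\in\ZZ[t]^r:g^\lambda=1\text{ for all }g\in\Gamma^0\}$, and let $\Lambda$ be the solution set of these equations. It is linear because $\ZZ[t]$ is Noetherian. It contains $\Gamma^0$, so $\Gamma\cap\Lambda$ has finite index in $\Gamma$.

Apply the proof of (i) to the Zariski closure of $\Gamma^0$, over any sufficiently large small model $M$. It shows that $X=\langle M,\theta^jd:j\ge0\rangle$ is free, and that $(d,\theta d,\dots,\theta^jd)$ is a generic point of a subtorus for every $j$. Consequently $d^\lambda\in M$ if and only if $\lambda\in I$, and every basis of $X$ over $M^\times$ is algebraically independent over $M$.

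For $g\in\Lambda(M)$, the element $gd$ generates the same $X$ and satisfies the equations in $I$. Choose a coherent system of roots $(gd)^{1/m}$. The roots of unity $((gd)^{1/m})^\lambda$, for $m\ge1$ and $\lambda\in I$, determine the group $X$ over $M^\times$ together with its generators and the action of $\theta$. So they determine the field $M(X)$, and by Lemma \ref{free}(ii) they determine $\tp(gd/M)$. Elements $g$ in different cosets of $\Gamma$ give different types. Hence $\Lambda(M)$ meets at most $2^{\aleph_0}$ cosets of $\Gamma$. Since $M$ was arbitrary, $\Gamma\cap\Lambda$ has finite index in $\Lambda$.
\end{proof}

\section{Interpretable Groups}

\begin{theorem}\label{thm_main}
Let $G$ be an interpretable group. There are a definable subgroup $G_1$ of finite index, a finite normal subgroup $F$ of $G_1$, a homomorphism $\chi\colon\HH\to\Gm^r$ of connected algebraic groups, a definable $\Lambda\le\Gm^r$, and a definable subgroup $Z\subseteq\chi^{-1}(\Lambda)$ of a central torus of $\HH$, such that $G_1/F$ is definably isomorphic to $\chi^{-1}(\Lambda)/Z$.
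\end{theorem}

\noindent Once the formulas involved are fixed, the conclusion is a first-order condition on their parameters. So the theorem descends from $\MM$ to every model over which $G$ is defined.

\subsection{Tetrahedra}

Consider the complete graph on $\{0,1,2,3\}$, and call its four triangles \emph{faces}.

\begin{definition}
A \textbf{tetrahedron} over a closed set $M$ is a family of closed sets $A_{ij}\supseteq M$, indexed by the six edges, with the following properties:
\begin{enumerate}[(i)]
\item For each face $ijk$, any two of $A_{ij},A_{jk},A_{ik}$ have the same algebraic closure $A_{ijk}$.
\item The sets attached to three edges that do not form a face are independent over $M$.
\end{enumerate}
\end{definition}

\noindent This notion is invariant under permutations of the vertices. Fix a tetrahedron, and put
$$P:=A_{012}^\times A_{123}^\times,\qquad X:=A_{02}^\times A_{23}^\times,\qquad X':=A_{01}^\times A_{13}^\times.$$
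All three domains are free; for $P$ this holds because $A_{012}\perp_{A_{12}}A_{123}$. The idea is to compare the two descriptions of $A_{03}$, over $X$ and over $X'$, inside the closure of $P$.

\begin{lemma}\label{faces}
We have $A_{023}\perp^0_{[X]}[P]$ and $A_{023}^\times\cap P=X$. The same holds for $A_{013}$ and $X'$.
\end{lemma}
\begin{proof}
By symmetry and Lemma \ref{free}(iii), it suffices to show that $[X]^\times\cap P=X$. Write $D,B,C$ for the independent sets $A_{02},A_{12},A_{23}$. Let $y=vw\in\ol{DC}$, with $v\in\acl(DB)^\times$ and $w\in\acl(BC)^\times$. Since $\acl(DB)\perp^0_B\acl(BC)$, we get $v\in\ol{DB}$ and $w\in\ol{BC}$. The field-theoretic type of $B$ over $\ol{DC}$ is finitely satisfiable in $M$. So we may replace the parameters from $B$ by elements of $M$, and obtain $y=v'w'$ with $v'\in D$ and $w'\in C$.
\end{proof}

\begin{lemma}\label{algpart}
There are algebraically closed fields $B_e$ with $M\subseteq B_e\subseteq A_e$ such that, whenever the edges $e,e',e''$ form a face,
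$$A_e\perp^0_{B_e}A_{e'}A_{e''}\qquad\text{and}\qquad B_e\subseteq\ol{B_{e'}B_{e''}}.$$
\end{lemma}
\begin{proof}
Put $B_{03}:=[X]\cap[X']$. It lies in $A_{023}\cap A_{013}=A_{03}$. By Lemma \ref{faces}, the locus over $[P]$ of any tuple from $A_{03}$ is defined over $[X]$ and over $[X']$, hence over $B_{03}$. So $A_{03}\perp^0_{B_{03}}[P]$.

Define the other $B_e$ symmetrically. This proves the first assertion, together with $B_e\subseteq\ol{A_{e'}A_{e''}}$. The first assertion for $e'$ now gives $B_e\subseteq\ol{B_{e'}A_{e''}}$, and for $e''$ it gives $B_e\subseteq\ol{B_{e'}B_{e''}}$.
\end{proof}

\noindent The fields $B_e$ form a group configuration in the pure field, but they may be too small to recover the sets $A_e$. The next lemma says that the obstruction is a multiplicative cocycle.

\begin{lemma}\label{cocycle}
Let $h$ be a finite tuple from $A_{03}$. The hull $U$ of $h$ over $X$ is contained in $A_{013}^\times A_{012}^\times A_{123}^\times$.
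\end{lemma}
\begin{proof}
Let $U'\subseteq A_{013}^\times$ be the hull of $h$ over $X'$. Both $UP$ and $U'P$ are triangular over the free domain $P$. As in the proof of Lemma \ref{hull}, their intersection has $\delta=0$ over $P$. This intersection is $VP$, where $V:=U\cap U'P$. Lemma \ref{faces} gives $\delta(V/X)=\delta(VP/P)=0$. Since $V$ contains $\langle X,h\rangle$, the minimality of $U$ yields $U=V\subseteq U'P$.
\end{proof}

\subsection{Removing the cocycle}

Call a tuple $s$ \emph{unconstrained} over a closed set $E$ if $(s,\theta s)$ is algebraically independent over $E$ and $\langle E,s\rangle$ is free. By Lemma \ref{free}, this defines a unique type of each length over $E$, and this type is tame. By Lemma \ref{indep}(ii), its free extensions, and independent concatenations of its realizations, are again unconstrained. If $s$ is unconstrained, then so is every basis of $\langle E,s\rangle$ over $E^\times$.

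\begin{lemma}\label{gauge}
Let $(A_e)$ be a tetrahedron over $M$, and let $h$ be a finite tuple from $A_{03}$. There are tuples $s_e$, unconstrained over $A_e$, such that the sets $\tilde A_e:=\acl(A_es_e)$ form a tetrahedron over $M$ whose fields $\tilde B_e$ from Lemma \ref{algpart} satisfy $h\in\acl(\tilde B_{03})$.
\end{lemma}
\begin{proof}
Let $u=(u_1,\dots,u_n)$ be a triangular basis of the hull $U$ of $h$ over $X$. By Lemma \ref{cocycle}, we can write $u=u'vw$ coordinatewise, with $u'$ from $A_{013}^\times$, $v$ from $A_{012}^\times$ and $w$ from $A_{123}^\times$. Let $E$ be the algebraic closure of the whole tetrahedron. Choose $n$-tuples $s_{01},s_{12},s_{23}$ whose concatenation is unconstrained over $E$, and set
$$s_{02}:=s_{01}s_{12}v^{-1},\qquad s_{13}:=s_{12}s_{23}w,\qquad s_{03}:=s_{02}s_{23}u=s_{01}s_{13}u'.$$
These four equations give condition (i) for the four faces. For three edges that do not form a face, the tuples $s_e$ together form a basis of $\langle E,s_{01},s_{12},s_{23}\rangle$ over $E^\times$. So they are jointly unconstrained over $E$, and condition (ii) follows.

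Put $H:=\acl(\tilde B_{03})\subseteq\tilde A_{03}$ and $L:=\ol{\tilde A_{02}\tilde A_{23}H}$. Lemma \ref{algpart} gives $L\cap\tilde A_{03}=H$. We show by induction on $i$ that $u_i,\theta u_i\in L$. If this holds for all smaller indices, then $u_i\in L$ by triangularity. So
$$s_{03,i}=s_{02,i}\,s_{23,i}\,u_i\in L\cap\tilde A_{03}=H.$$
The sets $H$, $\tilde A_{02}$ and $\tilde A_{23}$ are stable under $\theta$, and hence $\theta u_i\in L$. We conclude that $U\subseteq L$, so $h$ lies in $L\cap\tilde A_{03}=H$.
\end{proof}

\subsection{Proof of Theorem \ref{thm_main}}

We use Hrushovski's group configuration theorem in the pure field, in its version for infinite tuples. See \cite[Chapter 5]{Pil96} and \cite{Hru90}, and \cite{KP02} for a similar application.

\begin{fact}\label{config}
Let $(B_e)$ be algebraically closed extensions of an algebraically closed field $M$, indexed by the six edges. Suppose that $B_e\subseteq\ol{B_{e'}B_{e''}}$ whenever $e,e',e''$ form a face, and that all other triples are algebraically independent over $M$. Then there are an algebraically closed $M'\supseteq M$, algebraically independent from the configuration over $M$, a projective limit of connected algebraic groups over $M'$, and algebraically independent generic points $\alpha,\beta$ of it, such that $\alpha$, $\beta$ and $\alpha\beta$ are field-theoretically interalgebraic over $M'$ with $B_{02}$, $B_{23}$ and $B_{03}$, respectively.
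\end{fact}

\noindent By Corollary \ref{EI}, we may assume that $G$ is definable. Let $p$ be a generic type of $G^0$, based on a closed set $M$ over which $G$ is defined. Take independent $g_{01},g_{12},g_{23}\models p|M$, and put
$$g_{02}:=g_{01}g_{12},\qquad g_{13}:=g_{12}g_{23},\qquad g_{03}:=g_{02}g_{23}.$$
By the two-sided invariance of $p$, the sets $A_e:=\acl(Mg_e)$ form a tetrahedron. Apply Lemma \ref{gauge} with $h=g_{03}$, and then Fact \ref{config} to the fields $\tilde B_e$.

We may take $M'$ inside a closed set that is independent from all the $\tilde A_e$ over $M$, and use this closed set as the new base $M$. Now project to a sufficiently large algebraic quotient $\HH$ of the limit. We obtain $\alpha,\beta\in\HH$ such that
$$x:=(g_{02},\alpha),\qquad y:=(g_{23},\beta),\qquad xy=(g_{03},\alpha\beta)$$
are pairwise independent elements of $G\times\HH$, and $g_{03}\in\acl(M,\alpha\beta)$. They are tame over $M$, since they lie in the algebraic closures of the tame tuples $(g_e,s_e)$.

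Let $\Sigma$ be the common stabilizer of the free extensions of $\tp(x/M)$ and $\tp(xy/M)$, given by Lemma \ref{stab}. Every element of $G^0$ has the form $g''g'^{-1}$ with $g',g''\models p|M$. So the projection of $\Sigma$ to $G$ contains $G^0$. If $(g,1)\in\Sigma$ and $(g',\eta)$ realizes the free extension of $\tp(xy/M)$ over $g$, then so does $(gg',\eta)$. Since $g'\in\acl(M\eta)$, the group $\Sigma\cap(G\times1)$ is finite.

By Lemma \ref{definable} and compactness, there is a definable subgroup $\Sigma_1\supseteq\Sigma$ of $G\times\HH$ such that $\Sigma_1\cap(G\times1)=F\times1$ is finite. Let $G_1\le G$ and $\Gamma\le\HH$ be the projections of $\Sigma_1$, and put $Z:=\{\eta:(1,\eta)\in\Sigma_1\}$. Then $G_1$ has finite index, and $\Sigma_1$ induces a definable isomorphism
$$G_1/F\cong\Gamma/Z.$$
After passing to a subgroup of finite index in $\Sigma_1$ and shrinking $\HH$, we may assume that $\Gamma$ is Zariski dense in the connected group $\HH$.

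Let $\mathbf{Z}$ be the Zariski closure of $Z$. It is normal in $\HH$, and so is $N(\mathbf{Z}^\circ)$, where $\mathbf{Z}^\circ$ is the identity component. By Theorem \ref{thm_sub}(i), $N(\mathbf{Z}^\circ)\subseteq Z$. Dividing by this group does not change $\Gamma/Z$, so we may assume that $\mathbf{Z}^\circ$ is a torus. A normal torus in a connected group is central.

For $z\in\mathbf{Z}$, the map $\eta\mapsto[z,\eta]$ is now a homomorphism $\HH\to\mathbf{Z}^\circ$. It is killed by the index of $\mathbf{Z}^\circ$ in $\mathbf{Z}$, so it is trivial. Hence $\mathbf{Z}$ is central, and $\mathbf{Z}=\mathbf{Z}^\circ\times\Phi$ for a finite group $\Phi$. Dividing $\HH$ by $\Phi$ changes $\Gamma/Z$ by a finite normal subgroup, which we absorb into $F$. After this step, $Z$ lies in a central torus.

Finally, let $\chi\colon\HH\to\Gm^r$ be the quotient by $N(\HH)$, and put $\Lambda:=\chi(\Gamma)$. By Theorem \ref{thm_sub}(i), $\Gamma=\chi^{-1}(\Lambda)$.\qed

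\section{Applications of our Classification}

In this section, $(K,\theta)$ is any model of $\ACFH$.

\subsection{Simple groups and fields}

\begin{theorem}\label{thm_simple}
Every infinite, non-abelian, definably simple group $G$ interpretable in $(K,\theta)$ is definably isomorphic to a simple algebraic group over $K$.
\end{theorem}
\begin{proof}
In Theorem \ref{thm_main}, we must have $G_1=G$ and $F=1$. Put $\mathbf{N}:=\ker\chi$. The image of $\mathbf{N}$ in $G$ is a definable normal subgroup with abelian quotient, so it is all of $G$. Thus $G\cong\mathbf{N}/(\mathbf{N}\cap Z)$. The group $Z$ is central and $G$ has trivial centre, so $\mathbf{N}\cap Z$ is the centre of $\mathbf{N}$. This subgroup is Zariski closed. Hence $G$ is definably isomorphic to an algebraic group without proper non-trivial closed normal subgroups.
\end{proof}

\begin{theorem}\label{thm_field}
Every infinite field $L$ interpretable in $(K,\theta)$ is definably isomorphic to $K$.
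\end{theorem}
\begin{proof}
By Theorem \ref{thm_simple}, the simple group $\mathrm{PSL}_3(L)$ is definably isomorphic to an algebraic group over $K$. Each root subgroup $\{x_{ij}(s):s\in L\}$ is the centre of the centralizer of $x_{ij}(1)$. So it is definable in the pure group, with parameters. The formula $[x_{12}(s),x_{23}(t)]=x_{13}(st)$ then defines a field on a root subgroup, and $s\mapsto x_{13}(s)$ is an isomorphism from $L$ onto it. Hence $L$ is definably isomorphic to a field interpretable in the pure field $K$. Every infinite such field is definably isomorphic to $K$ by \cite[Theorem 4.15]{Poi01}.
\end{proof}

\subsection{A group that does not embed into an algebraic group}

We finish by showing that the quotient in Theorem \ref{thm_main} is needed.

\begin{example}\label{ex}
Let $\mathbf{J}$ be an extension of an elliptic curve by $\Gm$ whose class has infinite order, so that $\mathbf{J}$ has no non-trivial character. Regard $\ker\theta\le\Gm$ as a central subgroup of $\mathbf{J}$, and put $G:=\mathbf{J}/\ker\theta$. Then no subgroup of finite index in $G$ has a definable homomorphism with finite kernel into an algebraic group.
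\end{example}
\begin{proof}
The group $\mathbf{J}$ is divisible, so $G$ has no proper subgroup of finite index. A definable homomorphism from $G$ to an algebraic group $\mathbf{L}$ lifts to a definable homomorphism $\phi\colon\mathbf{J}\to\mathbf{L}$. The Zariski closure $\HH$ of its graph is connected, and the graph contains $N(\HH)$ by Theorem \ref{thm_sub}(i). Since $\mathbf{J}$ has no non-trivial toric quotient, $N(\HH)$ projects onto $\mathbf{J}$. So the graph equals $N(\HH)$, and $\ker\phi$ is Zariski closed.

By existential closedness, $\theta$ is surjective and has infinite kernel. Hence $\ker\phi\supseteq\Gm$, and the kernel of the given homomorphism contains the infinite group $\Gm/\ker\theta$.
\end{proof}

\begin{thebibliography}{BMW16}

\bibitem[BMW15]{BMW15} T. Blossier, A. Martin-Pizarro and F. O. Wagner. G\'eom\'etries relatives. \emph{J. Eur. Math. Soc.} 17:229--258, 2015.

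\bibitem[BMW16]{BMW16} T. Blossier, A. Martin-Pizarro and F. O. Wagner. \`A la recherche du tore perdu. \emph{J. Symb. Log.} 81:1--31, 2016.

\bibitem[Chi25a]{Chi25a} L. Chini. Model theory of generic vector space endomorphisms. arXiv:2502.13667, 2025.

\bibitem[Chi25b]{Chi25b} L. Chini. Model theory of generic vector space endomorphisms II. arXiv preprint, December 2025.

\bibitem[Chi26a]{Chi26a} L. Chini. Model theory of generic vector space endomorphisms III: Reducts. arXiv:2607.17014, 2026.

\bibitem[Chi26b]{Chi26b} L. Chini. Model theory of generic vector space endomorphisms IV: Preservation of NATP. arXiv:2607.19564, 2026.

\bibitem[Chi26c]{Chi26c} L. Chini. Model theory of generic vector space endomorphisms V: The o-minimal case. arXiv:2609.20184, 2026.

\bibitem[dE25]{dE25} C. d'Elb\'ee. Generic multiplicative endomorphism of a field. \emph{Ann. Pure Appl. Logic} 176, 2025. arXiv:2212.02115.

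\bibitem[Hru90]{Hru90} E. Hrushovski. Unidimensional theories are superstable. \emph{Ann. Pure Appl. Logic} 50:117--138, 1990.

\bibitem[Hru93]{Hru93} E. Hrushovski. A new strongly minimal set. \emph{Ann. Pure Appl. Logic} 62:147--166, 1993.

\bibitem[Kir13]{Kir13} J. Kirby. Finitely presented exponential fields. \emph{Algebra Number Theory} 7:943--980, 2013.

\bibitem[KP02]{KP02} P. Kowalski and A. Pillay. A note on groups definable in difference fields. \emph{Proc. Amer. Math. Soc.} 130:205--212, 2002.

\bibitem[KR18]{KR18} A. Kruckman and N. Ramsey. Generic expansion and Skolemization in $\mathrm{NSOP}_1$ theories. \emph{Ann. Pure Appl. Logic} 169:755--774, 2018.

\bibitem[Pil96]{Pil96} A. Pillay. \emph{Geometric Stability Theory}. Oxford University Press, 1996.

\bibitem[Pil97]{Pil97} A. Pillay. Some foundational questions concerning differential algebraic groups. \emph{Pacific J. Math.} 179:179--200, 1997.

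\bibitem[Poi01]{Poi01} B. Poizat. \emph{Stable Groups}. American Mathematical Society, 2001.

\bibitem[Zie06]{Zie06} M. Ziegler. A note on generic types. arXiv:math/0608433, 2006.

\bibitem[Zil05]{Zil05} B. Zilber. Pseudo-exponentiation on algebraically closed fields of characteristic zero. \emph{Ann. Pure Appl. Logic} 132:67--95, 2005.

\end{thebibliography}

\end{document}
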